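# Transparent fractals: exponentials, spectral gaps and absolutely continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the fully symmetric p.c.f. fractals whose Laplacians have no spectral gaps. Gaps are absent exactly when two rational functions attached to the first level network satisfy $f(x)g(x)=x$. The same identity decides whether an infinite blow-up can have absolutely continuous spectrum, and whether the heat kernel at a boundary point is free of oscillation. With three or more boundary points the identity never holds, and with equal weights it holds only for the interval, which confirms a conjecture of Krön and Teufl. On the other hand, we construct fractals of every spectral dimension in $(1,2)$ that satisfy the identity although their spectral decimation function is not conjugate to a polynomial. This disproves a conjecture of Hare, Steinhurst, Teplyaev and Zhou. These fractals have anomalous diffusion, yet they have a blow-up with absolutely continuous spectrum $[0,\infty)$. For the simplest of them we find the spectral type of every blow-up.

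## §1. Introduction

Much of the spectral theory of $d^2/dx^2$ on the half-line can be read off from one function. The decaying solution of $u''=\lambda u$ with $u(0)=1$ is $e^{-\sqrt\lambda x}$. Its outward derivative at the origin is $\sqrt\lambda$, and $1/\sqrt\lambda$ is the Stieltjes transform of $d\sigma/(\pi\sqrt\sigma)$. So the Neumann spectrum is $[0,\infty)$, it is absolutely continuous, and the heat kernel at the origin is $(\pi t)^{-1/2}$. A related fact on the unit interval is that ratios of consecutive eigenvalues tend to 1.

On the Sierpinski gasket (SG) all of this fails. The eigenvalue ratios do not tend to 1 [FS], the spectrum of a blow-up is singular [T], and the return probabilities oscillate [GW]. The gaps have striking consequences for the convergence of Fourier series [S]. Our aim is to decide how far this behavior is shared by other symmetric fractals.

Let $K$ be a connected p.c.f. self-similar set generated by $F_0,\dots,F_{N-1}$, with boundary $V_0=\{q_0,\dots,q_{\theta-1}\}$, where $q_i$ is fixed by $F_i$ and lies in no other cell of level one. We refer to [Ki2] for the general theory. Given weights $c_i>0$, with $c_i=1$ for $i<\theta$, we consider an energy and a probability measure satisfying

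$$\mathcal E(u)=\kappa^{-1}\sum_i c_i\,\mathcal E(u\circ F_i),\qquad \int u\,d\mu=M^{-1}\sum_i c_i\int u\circ F_i\,d\mu,\tag{1.1}$$

where $M=\sum c_i$. We assume that the harmonic structure is regular, meaning $\kappa<c_i$ for all $i$, and that a harmonic function has energy $\sum_{i<j}(u(q_i)-u(q_j))^2$. The Laplacian then satisfies $\Delta(u\circ F_i)=\gamma^{-1}(\Delta u)\circ F_i$ with $\gamma=M/\kappa$. We always assume that $K$ is *fully symmetric*: some group of homeomorphisms preserves $\mathcal E$, $\mu$, $V_0$ and the weighted cells of level one, and is doubly transitive on $V_0$.

**Definition 1.1:** Let $\lambda_1\le\lambda_2\le\cdots$ be the Neumann or Dirichlet eigenvalues of $-\Delta$. The spectrum *has gaps* if $\limsup\lambda_{j+1}/\lambda_j>1$. The *blow-up* associated to a sequence $\omega$ is

$$K_\omega=\bigcup_{k\ge0}K_k,\qquad K_k=F_{\omega_1}^{-1}\cdots F_{\omega_k}^{-1}K.\tag{1.2}$$

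We write $K_\infty$ for the case $\omega=(0,0,\dots)$.

The spectrum is governed by a rational function $R$, the spectral decimation function ([Sh], [MT]), whose Julia set is an interval or a Cantor set [Kr]. Zhou [Z] gave sufficient conditions for gaps. Hare, Steinhurst, Teplyaev and Zhou [HSTZ] proved that gaps exist if and only if the Julia set is totally disconnected. This leaves the problem of deciding which alternative occurs, and we paraphrase two conjectures about it.

- Krön and Teufl [KT] conjectured that for simple random walk on symmetrically self-similar graphs of bounded degree, the Julia set is a Cantor set unless the generating cell is a path. Kahane and Mishna [KM] obtained supporting results on the Green's function when $\theta=2$.
- In [HSTZ] it is conjectured that gaps are absent only if $R$ is conjugate to a Chebyshev polynomial. This happens for the interval, and for spaces that lie over an interval, such as those in [BE].

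We prove the first conjecture and disprove the second.

Our method comes from the work of Needleman, Strichartz, Teplyaev and Yung [NSTY] on SG. They assemble the boundary values of monomials into a generating function $\alpha$, and show that self-similarity amounts to the equation $\alpha(5\lambda)=4\alpha(\lambda)^2-3\alpha(\lambda)$. They then work away from the spectrum, where the coefficients of the extension algorithm are positive. There they obtain the decaying exponential, with an infinite product for its normal derivative. We carry this out for every fully symmetric fractal, and extend the positivity to the whole cut plane. This gives enough control on the spectrum itself that we never have to compute $R$.

In Section 2 we write $R=f/g$ in a natural way, and call $K$ *transparent* if $f(x)g(x)=x$. The Julia set is an interval if $K$ is transparent, and has measure zero otherwise. Transparency forces $\theta=2$, and with equal weights it forces $K$ to be an interval. In particular, Sierpinski gaskets of every level and dimension have gaps. In Sections 3 and 4 we show that transparency is equivalent to the absence of gaps, to the presence of absolutely continuous spectrum on $K_\infty$, and to the absence of heat kernel oscillation at $q_0$.

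In Section 5 we construct transparent fractals that do not lie over an interval. The simplest has six cells, and

$$R(x)=x\left(\frac{x^2+7x+4}{4x^2+7x+1}\right)^2.\tag{1.3}$$

The heat kernel of its blow-up at $q_0$ is exactly $(\pi t)^{-1/2}$. Nevertheless its decaying exponential falls off across a cell like $\exp(-\lambda^{\log3/\log16})$, up to constants in the exponent, instead of $\exp(-\sqrt\lambda)$. In Section 6 we find the spectral type of all its blow-ups.

The earlier instances of absolutely continuous spectrum for finitely ramified fractal Laplacians that we know of come from periodicity [ST] or from a projection onto a line. Perfect transmission is familiar in the theory of all-pass networks, and it has been obtained in aperiodic tight-binding models by tuning a magnetic flux [PC]. Our examples use only positive conductances.

Several questions remain. Transparency can be checked by a finite computation, but we do not have a combinatorial list of all transparent networks. Our absolutely continuous spectrum is accompanied by dense point spectrum. Is there a p.c.f. fractal, other than the interval, with a blow-up whose spectrum is purely absolutely continuous? What replaces transparency without full symmetry?

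## §2. Networks

This section uses only the first level of the construction. We allow a boundary point to lie in several cells, so the results also apply to finitely ramified fractals that are not p.c.f. Let $\Pi$ be the orthogonal projection of $\mathbb C^{V_0}$ onto the constants, and let $\Pi^\perp=1-\Pi$.

**Definition 2.1:** A *symmetric network* consists of a finite set $V_1$, a subset $V_0$ of $\theta\ge2$ points, injections $F_i:V_0\to V_1$, whose images are called cells, and weights $c_i>0$. We put

$$Q_x(v,w)=\sum_i c_i\big\langle (x\Pi+\Pi^\perp)(v\circ F_i),\,w\circ F_i\big\rangle,\tag{2.1}$$

and we require:

(i) the graph $\Gamma$ on $V_1$ that joins points of the same cell is connected;

(ii) no cell contains two points of $V_0$;

(iii) the permutations of $V_1$ preserving $V_0$ and all the forms $Q_x$ act doubly transitively on $V_0$.

Write $M=\sum c_i$. Let $s$ be the total weight of the cells containing $q_0$, and let $\ell\ge2$ be the distance in $\Gamma$ between two boundary points. For the fractals of Section 1 we have $s=1$.

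Let $\Omega=\mathbb C\setminus(-\infty,0]$, and let $I=[-\infty,0]$ be its complement in the Riemann sphere. If $x\in\Omega$ and $v\neq0$, then $Q_x(v,v)$ lies in the sector

$$S_x=\{t_1x+t_2:\ t_1,t_2\ge0,\ t_1+t_2>0\},$$

which does not contain 0. So every function on $V_0$ has a unique extension $v$ such that $Q_x(v,w)=0$ whenever $w$ vanishes on $V_0$. For this extension and any $w$,

$$Q_x(v,w)=\langle T_x\,v|_{V_0},\,w|_{V_0}\rangle,$$

where $T_x$ is the Schur complement of the matrix of $Q_x$. By (iii) the diagonal entries of $T_x$ are all equal, and so are the off-diagonal entries. Thus

$$T_x=f(x)\Pi+g(x)\Pi^\perp\tag{2.2}$$

for real rational functions $f$ and $g$. We define $R=f/g$, and we call the network *transparent* if

$$f(x)g(x)=s^2x.\tag{2.3}$$

To compare this with the usual notation, put

$$\alpha=\frac{\theta-1+x}{(\theta-1)(1-x)}.\tag{2.4}$$

Up to a diagonal factor the matrix of $Q_x$ is $\alpha-P$, where $P$ is the transition matrix of the weighted random walk on $\Gamma$. So in the coordinate $1-\alpha$ the map $R$ is the spectral decimation function. In the coordinate $1/\alpha$ it is the function used in [KT], the generating function for the time needed to pass from one boundary point to another.

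**Lemma 2.2.** *(a) $f(x)$ and $g(x)$ belong to $S_x$ for $x\in\Omega$.*

*(b) $f(1)=g(1)=s$ and $f'(1)=g'(1)=s/\theta$. The zero of $f-g$ at $1$ has order exactly $\ell$.*

*(c) $f(0)=0$, $f'(0)=M$ and $g(0)>0$.*

**Proof:** For (a), evaluate $Q_x(v,v)$ on the extension of a unit vector in the range of $\Pi$ or of $\Pi^\perp$.

Suppose $x$ is real and the interior block of $Q_x$ is invertible. The extension $v$ is a stationary point of $Q_x$, so

$$\frac d{dx}\langle T_x\,v|_{V_0},v|_{V_0}\rangle=\sum_i c_i\,|\Pi(v\circ F_i)|^2.\tag{2.5}$$

The form $Q_1$ is diagonal, so at $x=1$ the extension vanishes off $V_0$, and $T_1=s$. By (ii) each $v\circ F_i$ then has at most one nonzero entry, so the right side of (2.5) is $(s/\theta)|v|^2$.

The off-diagonal entry of $T_x$ is $(f-g)/\theta$. For $x$ near 1, expand the inverse of the interior block in a Neumann series about its diagonal. This expresses the entry as a sum over paths from $q_0$ to $q_1$ with no intermediate vertex in $V_0$. A path of $k$ steps contributes $-(1-x)^k$ times a factor that is positive at $x=1$. A shortest path has no intermediate boundary vertex, since all pairs of boundary points are at distance $\ell$. This proves (b).

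By (i), $Q_0$ is nonnegative and vanishes only on constants. So its interior block is invertible, $f(0)=0$ and $g(0)>0$. Taking $v=1$ in (2.5) gives $f'(0)=M$. Q.E.D.

We write $\kappa=g(0)$, which agrees with (1.1) when the network comes from $K$. Thus $R(0)=0$ and $R'(0)=M/\kappa$, while $R(1)=1$ with local degree $\ell$. Let $J$ denote the Julia set of $R$, and $R^k$ the $k$-th iterate.

**Theorem 2.3.** *The Fatou set of $R$ is the basin of attraction of $1$, and it contains $\Omega$. If the network is transparent then $J=I$. Otherwise $J$ is a Cantor subset of $I$ of Lebesgue measure zero.*

**Proof:** By Lemma 2.2(a) we have $|\arg R(x)|\le|\arg x|$, so $R$ maps $\Omega$ into itself. Since $R(1)=1$ and $R'(1)=0$, the Schwarz lemma gives $R^k\to1$ on $\Omega$. The basin of 1 is therefore the dense open set $\bigcup_kR^{-k}(\Omega)$. Its complement is its boundary, which is the Julia set. Hence

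$$J=\{x:\ R^k(x)\in I\text{ for all }k\ge0\}.\tag{2.6}$$

Let $h(x)$ be the harmonic measure of $J$ in $\Omega$ seen from $x$. At almost every point of $I$, the nontangential limits of $h$ from both sides equal the indicator function of $J$. Now $R$ maps $J$ into $J$, it has a finite nonzero real derivative at all but finitely many points of $I$, and preimages of null sets are null. So $h\circ R$ has nontangential limit 1 from both sides at almost every point of $J$.

It follows that the bounded harmonic function $h\circ R-h$ has nonnegative boundary values. It vanishes at $x=1$, so it vanishes identically. Then $h=h\circ R^k\to h(1)$, and $h$ is constant. Thus $J$ is either null or of full measure in $I$. In the first case it is a Cantor set, since Julia sets are perfect. In the second case $J=I$, since $J$ is closed.

Suppose $J=I$. Then $R(I)\subset I$, so $f(x)$ and $g(x)$ have opposite signs for all but finitely many $x<0$. On the upper half-plane, $\arg f$ and $\arg g$ lie in $[0,\pi]$ by Lemma 2.2(a). So

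$$\arg f(x)+\arg g(x)-\arg x$$

is a bounded harmonic function whose boundary values vanish at all but finitely many real points. It is therefore zero, and $fg/x$ is constant. Setting $x=1$ gives (2.3).

Conversely, (2.3) gives $R(x)=s^2x/g(x)^2$. This maps $I$ into $I$, so $J=I$ by (2.6). Q.E.D.

**Theorem 2.4.** *A transparent network has $\theta=2$ and $M\kappa=s^2$. If in addition all $c_i=1$ and $s=1$, then the network is a path from $q_0$ to $q_1$.*

**Proof:** Differentiating (2.3) at $x=1$ gives $2s^2/\theta=s^2$. Differentiating at $x=0$ gives $M\kappa=s^2$.

When $\theta=2$ the cells are edges, and $\kappa$ is the effective conductance between $q_0$ and $q_1$ for the conductances $c_i$. Under the additional hypotheses the effective resistance is $1/\kappa=M$, which is the number of edges. But the effective resistance is at most the length of a shortest path. So a shortest path contains every edge. Q.E.D.

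The self-similar graphs of [KT] have all $c_i=1$, and bounded degree means $s=1$. So Theorems 2.3 and 2.4 prove the conjecture of Krön and Teufl.

We can also identify the Chebyshev case. Call a network with $\theta=2$ *layered* if there is a function $v$, harmonic off $V_0$, with $v(q_0)=0$ and $v(q_1)=\ell$, that changes by exactly 1 along every edge. This is what we mean by lying over an interval.

**Proposition 2.5.** *$R$ is Möbius conjugate to a Chebyshev polynomial if and only if the network is layered.*

**Proof:** Suppose $R$ is conjugate to a Chebyshev polynomial. The totally ramified fixed point is attracting, so it must be 1, and the degree is $\ell$. The Julia set is an arc, so the network is transparent and $\theta=2$. Since 0 is a fixed endpoint of $J$, we have $M/\kappa=R'(0)=\ell^2$.

Let $v(y)=\min(\ell,\operatorname{dist}(q_0,y))$. Then

$$\kappa\ell^2\le\sum_ic_i\big(v(F_iq_0)-v(F_iq_1)\big)^2\le M,$$

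so equality holds in both places. The first equality says that $v$ is harmonic, and the second that $v$ changes by 1 along every edge.

Conversely, suppose the network is layered. At each interior vertex the edges along which $v$ increases have the same total weight as those along which it decreases. So solutions of the extension problem for a path of $\ell$ unit edges, composed with $v$, solve the extension problem for the network. Thus $f$ and $g$ are $s$ times the corresponding functions for the path. For the path, $R$ sends $\alpha=\cosh t$ to $\cosh\ell t$. Q.E.D.

## §3. Exponentials

We return to the fractal $K$. If $-\lambda$ is not a Dirichlet eigenvalue, then $\Delta u=\lambda u$ has a unique solution with given boundary values. By symmetry its normal derivatives are

$$\partial_nu|_{V_0}=\Lambda(\lambda)\,u|_{V_0},\qquad\Lambda(\lambda)=a(\lambda)\Pi+b(\lambda)\Pi^\perp,\tag{3.1}$$

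where $a$ and $b$ are meromorphic on $\mathbb C$ and real on $\mathbb R$. For real $\lambda$ and $u$, the Gauss–Green formula gives

$$\mathcal E(u)+\lambda\int u^2\,d\mu=\langle\Lambda(\lambda)u|_{V_0},u|_{V_0}\rangle.\tag{3.2}$$

For $\lambda>0$ the solution minimizes the left side among functions with its boundary values, and $a$ and $b$ are positive. Near zero we have

$$a(\lambda)=\lambda/\theta+O(\lambda^2),\qquad b(\lambda)=\theta+O(\lambda).\tag{3.3}$$

Let $\xi=a/b$.

**Lemma 3.1.** *The following identities hold:*

$$a(\gamma\lambda)=\kappa^{-1}b(\lambda)f(\xi(\lambda)),\qquad b(\gamma\lambda)=\kappa^{-1}b(\lambda)g(\xi(\lambda)),\qquad \xi(\gamma\lambda)=R(\xi(\lambda)).\tag{3.4}$$

**Proof:** By analytic continuation it suffices to take $\lambda>0$. From (1.1),

$$\mathcal E(u)+\gamma\lambda\int u^2d\mu=\kappa^{-1}\sum_ic_i\Big(\mathcal E(u\circ F_i)+\lambda\int(u\circ F_i)^2d\mu\Big).\tag{3.5}$$

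Minimizing with $v=u|_{V_1}$ fixed gives $\kappa^{-1}b(\lambda)Q_{\xi(\lambda)}(v,v)$. Now minimize over the values on $V_1\setminus V_0$ and use (2.2). Q.E.D.

If we substitute $x=\xi(\lambda)$ in (2.4), we obtain the value at $q_1$ of the symmetric solution with $u(q_0)=1$ and $\partial_nu(q_0)=0$. This is the generating function $\alpha$ of [NSTY]. On SG we have $f=3x/(2x+1)$ and $g=3(x+1)/(x+5)$, and the last identity in (3.4) is their quadratic equation. The map on pairs $(a,b)$ is the trace map studied in [Sa].

Next we define the Laplacian on a blow-up. We extend the energy and measure of $K$ to $K_k$ by (1.1). Then $K_k$ is a copy of $K$ with energy multiplied by $\kappa^k/c$ and measure multiplied by $M^k/c$, where $c=c_{\omega_1}\cdots c_{\omega_k}$. The energies $\mathcal E_k(u)$ of the restrictions $u|_{K_k}$ form an increasing sequence of closed forms on $L^2(K_\omega)$. Their limit $\mathcal E_\omega$ is closed and densely defined, and we let $H_\omega=-\Delta$ be the associated operator.

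By the monotone convergence theorem for forms, the operators associated to $\mathcal E_k$ converge to $H_\omega$ in the strong resolvent sense. Every point in the spectrum of such a limit is a limit of points in the approximating spectra ([RS], Theorems S.14 and VIII.24). Hence, if $\Sigma$ denotes the Neumann spectrum of $K$,

$$\operatorname{dist}(\sigma,\gamma^{-k}\Sigma)\to0\quad\text{for every }\sigma\in\operatorname{spec}H_\omega.\tag{3.6}$$

Evaluation at a point $y$ is bounded on the form domain, so $u(y)=\mathcal E_\omega(u,\varphi_y)+\langle u,\varphi_y\rangle$ for some $\varphi_y$. Let $\rho_y$ be $(1+\sigma)^2$ times the spectral measure of $\varphi_y$. For $\lambda>0$ put

$$m_y(\lambda)=\min\{\mathcal E_\omega(u)+\lambda\|u\|_2^2:\ u(y)=1\}.\tag{3.7}$$

The spectral theorem gives

$$\frac1{m_y(\lambda)}=\int\frac{d\rho_y(\sigma)}{\sigma+\lambda},\tag{3.8}$$

and the heat kernel at $(y,y)$ is $\int e^{-t\sigma}d\rho_y(\sigma)$.

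For the point $q_0$ in $K_\infty$ we write simply $m$ and $\rho$, and $h_t$ for the heat kernel. The minimizer in (3.7) is the *decaying exponential* $E_\lambda$. It satisfies $\Delta E_\lambda=\lambda E_\lambda$, $E_\lambda(q_0)=1$ and $\partial_nE_\lambda(q_0)=m(\lambda)$. The next result is the general counterpart of the product (6.21) in [NSTY].

**Theorem 3.2.** *For $\lambda>0$ we have*

$$m(\lambda)=b(\lambda)\prod_{j=0}^\infty g\big(R^j(\xi(\lambda))\big),\qquad m(\gamma\lambda)=\kappa^{-1}m(\lambda).\tag{3.9}$$

*If $K$ is transparent, then*

$$a(\lambda)b(\lambda)=\lambda\qquad\text{and}\qquad m(\lambda)=\sqrt\lambda.\tag{3.10}$$

**Proof:** The matrix (3.1) for $K_k$ is $a_k\Pi+b_k\Pi^\perp$, where $a_k=\kappa^ka(\gamma^k\lambda)$ and $b_k=\kappa^kb(\gamma^k\lambda)$. By (3.4), $b_k$ is the $k$-th partial product in (3.9), and $a_k/b_k=R^k(\xi(\lambda))$. This ratio tends to 1 faster than any exponential, because $\xi(\lambda)\in\Omega$ and $R'(1)=0$. Since $g(1)=1$, the product converges, and $a_k$ and $b_k$ have the same positive limit.

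Let $m_k$ be the minimum in (3.7) with $K_\infty$ replaced by $K_k$. Then $1/m_k$ is a diagonal entry of the inverse matrix:

$$\frac1{m_k}=\frac1{\theta a_k}+\frac{\theta-1}{\theta b_k}.$$

Clearly $m_k$ increases and $m_k\le m$. A subsequence of the minimizers converges weakly in the form domain of each $K_j$, and the limit is admissible in (3.7). By lower semicontinuity $m\le\lim m_k$. This proves the product formula, and the scaling relation follows from it and (3.4).

If $K$ is transparent then $\gamma=\kappa^{-2}$ by Theorem 2.4. So (3.4) shows that $a(\lambda)b(\lambda)/\lambda$ is unchanged when $\lambda$ is multiplied by $\gamma$. By (3.3) it tends to 1 at zero, so it is identically 1. Then $a_kb_k=\lambda$ for all $k$, and $m^2=\lambda$. Q.E.D.

By (3.8) the scaling relation means that $\rho(\gamma A)=M\rho(A)$ for Borel sets $A$. Thus

$$h_t=t^{-\beta}G(\log t),\qquad\beta=\log M/\log\gamma,\tag{3.11}$$

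where $G$ is positive and has period $\log\gamma$.

## §4. Characterization of fractals without gaps

We now show that transparency decides all the questions raised in Section 1.

**Theorem 4.1.** *For a fully symmetric p.c.f. fractal $K$ as in Section 1, the following are equivalent:*

*(a) $K$ is transparent;*

*(b) the Julia set of $R$ is connected;*

*(c) the Neumann spectrum of $K$, or equivalently the Dirichlet spectrum, has no gaps;*

*(d) the spectrum of some blow-up has positive Lebesgue measure;*

*(e) the absolutely continuous spectrum of $K_\infty$ is $[0,\infty)$;*

*(f) the function $G$ in (3.11) is constant;*

*(g) $h_t=(\pi t)^{-1/2}$ for all $t>0$.*

*All of these fail if $\theta\ge3$. They also fail if the weights are equal and $K$ is not an interval.*

The equivalence of (b) and (c) is due to [HSTZ], although we will not need to assume it. We begin with a way to recognize gaps.

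**Lemma 4.2.** *Let $U\subset(0,\infty)$ be an open interval that contains no Dirichlet eigenvalue, and suppose $a(-\sigma)b(-\sigma)>0$ for $\sigma\in U$. Then $\gamma^kU$ contains no Dirichlet or Neumann eigenvalue for any $k\ge0$.*

**Proof:** Suppose $u$ is a real solution of $-\Delta u=\gamma^k\sigma u$, with $\sigma\in U$, satisfying either boundary condition. Let $v_w=(u\circ F_w)|_{V_0}$ and $c_w=c_{w_1}\cdots c_{w_k}$. Iterating (3.5) and using (3.2), we obtain

$$0=\mathcal E(u)-\gamma^k\sigma\int u^2d\mu=\kappa^{-k}\sum_{|w|=k}c_w\langle\Lambda(-\sigma)v_w,v_w\rangle.$$

The matrix $\Lambda(-\sigma)$ is definite, so every $v_w$ is zero. Since $\sigma$ is not a Dirichlet eigenvalue, every $u\circ F_w$ is zero. Q.E.D.

**Proof of Theorem 4.1:** Suppose $K$ is transparent. Then (b) holds by Theorem 2.3. By (3.8) and (3.10) we have $d\rho=d\sigma/(\pi\sqrt\sigma)$, which gives (d), (e), (f) and (g).

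If the Neumann spectrum had gaps, we could divide them by suitable powers of $\gamma$ and pass to a subsequence. This would give a fixed open interval in $(0,\infty)$ disjoint from $\gamma^{-k}\Sigma$ for infinitely many $k$, contradicting (3.6) and (e). The Dirichlet case follows from the interlacing $\lambda_j^N\le\lambda_j^D\le\lambda_{j+2}^N$. So (c) holds.

Now suppose $K$ is not transparent. Then $J$ is a Cantor set of measure zero, so (b) fails. Since $\xi$ is meromorphic and nonconstant, almost every $\sigma>0$ satisfies $\xi(-\sigma)\notin J$. After discarding a countable set we may also assume, for every $k$, that $\gamma^k\sigma$ is not a Dirichlet eigenvalue and $b(-\gamma^k\sigma)\ne0$. For such $\sigma$, Theorem 2.3 gives

$$\xi(-\gamma^k\sigma)=R^k(\xi(-\sigma))\to1.$$

So for some $k$ the point $\gamma^k\sigma$ lies in an interval $U$ satisfying the hypotheses of Lemma 4.2. Thus both spectra have gaps, and (c) fails.

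Moreover, $\gamma^{-k}U$ is a neighborhood of $\sigma$ disjoint from $\gamma^{-j}\Sigma$ for all $j\ge k$. By (3.6), $\sigma$ is not in the spectrum of any blow-up. So (d) and (e) fail, and $\rho$ is singular. If $G$ were constant, uniqueness of Laplace transforms would make $d\rho$ a positive multiple of $\sigma^{\beta-1}d\sigma$. So (f) and (g) fail.

The last assertions follow from Theorem 2.4. Q.E.D.

## §5. Transparent fractals

By Proposition 2.5 and Theorem 4.1, the conjecture of [HSTZ] asserts that every transparent fractal is layered. We will see that a suitably weighted square is transparent, even though it offers two routes of different lengths.

We need one elementary computation. Consider a piece with two boundary points and matrix $a\Pi+b\Pi^\perp$, where $a,b>0$. Add a term $\eta v^2$ at one end, which we call a *load* $\eta\ge0$, and minimize over the value at that end. The result is a load at the other end, given by

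$$\eta'=\frac{2ab+(a+b)\eta}{a+b+2\eta}.\tag{5.1}$$

Equivalently,

$$\frac{\sqrt{ab}-\eta'}{\sqrt{ab}+\eta'}=\left(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\right)^2\frac{\sqrt{ab}-\eta}{\sqrt{ab}+\eta}.\tag{5.2}$$

**Definition 5.1:** Let $0<p<1$ and $L\ge1$. Put $\varepsilon=(1-p)/(1+p)$ and $\tau=1+2\varepsilon$. The network $\Gamma(p,L)$ consists of a square and two paths. The square has weight $p$ on $y_0y_1$, weight $1-p$ on $y_0y_2$ and $y_1y_3$, and weight $(1-p)\varepsilon$ on $y_2y_3$. For $i=0,1$, a path of $L$ edges of weight 1 joins $y_i$ to $q_i$.

```
              y2 ---- 1/3 ---- y3
              |                |
             2/3              2/3
              |                |
 q0 --- 1 --- y0 ---- 1/3 ---- y1 --- 1 --- q1
```

**Figure 5.1:** The network $\Gamma(1/3,1)$.

We will use the coordinate $z=(1-\sqrt x)/(1+\sqrt x)$, which maps $\Omega$ conformally onto the unit disc.

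**Lemma 5.2.** *The network $\Gamma(p,L)$ is transparent, with $M=1/\kappa=2L+\tau$. In the coordinate $z$, the map $R$ is the Blaschke product*

$$B(z)=z^{2L+1}\,\frac{z^2+p}{1+pz^2}.\tag{5.3}$$

*In particular, $R$ is not conjugate to a polynomial.*

**Proof:** It suffices to compute for $x>0$. We find $f$ and $g$ by restricting to functions that are even or odd under the reflection of the network. An edge of weight $c$ crossing the axis of symmetry acts at each end as a load $cx$ in the even case, and as a load $c$ in the odd case. By (5.1), the square presents the following loads at $y_0$ in the two cases:

$$\begin{aligned}
f_0&=px+(1-p)\,\frac{x(2+\varepsilon+\varepsilon x)}{1+\tau x}=\frac{x(\tau+x)}{1+\tau x},\\
g_0&=p+(1-p)\,\frac{\varepsilon+(2+\varepsilon)x}{\tau+x}=\frac{1+\tau x}{\tau+x}.
\end{aligned}\tag{5.4}$$

Here we used the identities $p+(1-p)(2+\varepsilon)=\tau$ and $p\tau+(1-p)\varepsilon=1$. Thus $f_0g_0=x$. The first identity also gives $M=2L+\tau$.

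Write $W(\eta)=(\sqrt x-\eta)/(\sqrt x+\eta)$. Two loads have product $x$ exactly when their values of $W$ sum to zero. By (5.2), passing through an edge of weight 1 multiplies $W$ by $z^2$. So $W(f)=z^{2L}W(f_0)$ and $W(g)=z^{2L}W(g_0)$. Hence $fg=x$, and $\kappa=1/M$ by Theorem 2.4.

Since $\sqrt R=f/\sqrt x$, we have $B=W(f)$. A direct computation gives

$$W(f_0)=\frac{1-\sqrt x}{1+\sqrt x}\cdot\frac{1-2\varepsilon\sqrt x+x}{1+2\varepsilon\sqrt x+x}=z\,\frac{z^2+p}{1+pz^2},$$

which proves (5.3).

A map conjugate to a polynomial has an attracting fixed point with no preimage other than itself. By Theorem 2.3 this point would be $x=1$, that is $z=0$. But $B$ also vanishes at $\pm i\sqrt p$. Q.E.D.

**Theorem 5.3.** *For every $d\in(1,2)$ there is a fully symmetric p.c.f. fractal, with regular harmonic structure and spectral dimension $d$, that satisfies all the conditions of Theorem 4.1 and whose spectral decimation function is not conjugate to a polynomial. For $d=\log6/\log4$ we may use the network of Figure 5.1.*

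**Proof:** Consider a symmetric network with $\theta=2$ in which each boundary point lies on a single edge, of weight 1. Label and orient the edges so that $F_0q_0=q_0$ and $F_1q_1=q_1$. Repeatedly substituting the network for each edge produces a connected p.c.f. self-similar set with boundary $V_0$ (see [Ki1] or [Sa] for the construction as a quotient of the sequence space).

The trace of the network on the two boundary points is a conductance $\kappa$, so (1.1) defines a harmonic structure. If the network is transparent, this structure is regular when $Mc_i>1$ for all $i$. The reflection of the network extends inductively to the weighted graphs of all levels, and then by continuity to $K$, preserving $\mathcal E$ and $\mu$. So $K$ is fully symmetric. By [KL] its spectral dimension is determined by $N\gamma^{-d/2}=1$. Since $\gamma=M^2$, this says $N=M^d$.

For $\Gamma(1/3,1)$ we have $\tau=2$, $M=4$, $N=6$ and $\min c_i=1/3$. So the structure is regular, and Lemma 5.2 applies. From (5.1) and (5.4) we obtain $f=x(x^2+7x+4)/(4x^2+7x+1)$, which gives (1.3).

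For general $d$, start with $\Gamma(p,L)$. In each of the two paths keep the edge at the boundary, and replace the $j$-th remaining edge by $n_j$ parallel edges of weight $1/n_j$, where $1\le n_j\le L$. This does not change $Q_x$. The number of cells is $N=6+2\sum_{j=1}^{L-1}n_j$, which can be any even integer between $2L+4$ and $2L(L-1)+6$.

Let $\tau$ vary over $[3/2,5/2]$, that is, $1/7\le p\le3/5$. Since $1<d<2$, for large $L$ the number $(2L+\tau)^d$ sweeps out an interval of length greater than 2 inside the range of possible values of $N$. So we can arrange $N=M^d$. All weights are at least $\min(1/L,1/10)$, which exceeds $1/M$ for $L\ge5$. Q.E.D.

**Remark:** If we do not require the p.c.f. property, there is also an example with equal weights. Take the square in Figure 5.1, with $y_0$ and $y_1$ as boundary points, and multiply its weights by 3. Replace each edge of weight $c\in\{1,2\}$ by $c$ parallel paths of two unit edges. The result is a simple graph with twelve edges.

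Two unit edges in series have matrix $\frac{1+x}2(x'\Pi+\Pi^\perp)$, where $x'=4x/(1+x)^2$. So (5.4) gives $fg=9x$, $\kappa=3/4$ and $B(z)=z^2(3z^4+1)/(z^4+3)$. Thus the harmonic structure is regular, $J=I$, and $R$ is not conjugate to a polynomial. The theorem of [HSTZ] that gaps exist exactly when $J$ is totally disconnected also covers fully symmetric finitely ramified fractals with regular harmonic structure. So this fractal has no gaps either.

Seen from $q_0$ alone, our fractals are indistinguishable from the half-line. The difference appears when we evaluate the exponential at a second point.

**Proposition 5.4.** *For the fractals constructed in Theorem 5.3 we have*

$$E_{\gamma\lambda}(q_1)=B\big(E_\lambda(q_1)\big).\tag{5.5}$$

*For $\lambda\ge1$, the quantity $-\log E_\lambda(q_1)$ lies between two positive multiples of $\lambda^{1/d_w}$, where*

$$d_w=\frac{2\log(2L+\tau)}{\log(2L+1)}>2.$$

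**Proof:** Let $z(\lambda)$ be the $z$-coordinate of $\xi(\lambda)$, so that $z(\gamma\lambda)=B(z(\lambda))$. By (3.3) we have $0<z(\lambda)<1$ for small $\lambda>0$, and then for all $\lambda>0$ by (5.3). In particular $a\ne b$. From (3.1) and (3.10),

$$\sqrt{ab}=\partial_nE_\lambda(q_0)=\frac{a+b}2+\frac{a-b}2E_\lambda(q_1).$$

Solving gives $E_\lambda(q_1)=z(\lambda)$, which proves (5.5).

On $(0,1)$ we have $pz^{2L+1}\le B(z)\le z^{2L+1}$. So $-\log z(\gamma^k\lambda)$ is comparable to $(2L+1)^k$, uniformly for $1\le\lambda\le\gamma$. Finally, $\gamma=(2L+\tau)^2$. Q.E.D.

On the half-line the identity (5.5) reads $e^{-M\sqrt\lambda}=(e^{-\sqrt\lambda})^M$. So on a transparent fractal the law of exponents survives, with the power replaced by a Blaschke product.

## §6. General blow-ups

In this section $K$ is the six-cell fractal of Figure 5.1. The cells $0$ and $1$ contain the boundary points, and the other four form the square. The absolutely continuous spectrum turns out to survive on uncountably many blow-ups without boundary, but not on a typical one.

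**Theorem 6.1.** *For every $\omega$, the eigenvalues of $H_\omega$ are dense in $[0,\infty)$.*

*(a) If $\omega_k\in\{0,1\}$ for all but finitely many $k$, then the absolutely continuous spectrum of $H_\omega$ is $[0,\infty)$, and there is no singular continuous spectrum.*

*(b) Otherwise $L^2(K_\omega)$ has an orthonormal basis of compactly supported eigenfunctions.*

**Proof:** We begin with (b), adapting the completeness argument of [T]. Color the vertices of the square alternately black and white, and give its edges alternating signs $e_i=\pm1$. For $u\in L^2(K)$, define $Zu$ by placing a copy of $e_ic_i^{-1}u$ on each cell $i$ of the square, with $q_0$ at the black end, and setting $Zu=0$ on the other two cells.

If $u$ is a Dirichlet eigenfunction with eigenvalue $\sigma$, the weighted normal derivatives cancel at each corner. So $Zu$ is a joint Dirichlet–Neumann eigenfunction with eigenvalue $\gamma\sigma$. Such eigenfunctions on $K_k$ extend by zero to $K_\omega$. Hence every $\gamma^{1-k}\lambda_j^D$ is an eigenvalue of $H_\omega$. These numbers are dense in $[0,\infty)$, because the Dirichlet spectrum has no gaps.

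Let $\mathcal N$ be the closed span of the joint Dirichlet–Neumann eigenfunctions of $K$. It contains the range of $Z$. Suppose $v$ is supported in a cell $i$ of the square, and choose $u$ so that $Zu=v$ on that cell. Then

$$\langle Zu,v\rangle=\|v\|_2^2,\qquad\|Zu\|_2^2=\Big(c_i\sum_jc_j^{-1}\Big)\|v\|_2^2\le6\|v\|_2^2,$$

where the sum is over the square. So the projection of $v$ onto $\mathcal N$ has squared norm at least $\|v\|_2^2/6$.

Let $\mathcal N_k\subset L^2(K_\omega)$ be the corresponding space for $K_k$. These spaces increase with $k$. Given $v$ supported in $K_{k_0}$, let $v_k$ be its component orthogonal to $\mathcal N_k$, for $k\ge k_0$. Then $v_k$ is supported in $K_k$, and $v_{k+1}$ is the component of $v_k$ orthogonal to $\mathcal N_{k+1}$. So the norms decrease, and

$$\|v_{k+1}\|_2^2\le\tfrac56\|v_k\|_2^2\quad\text{whenever }\omega_{k+1}\notin\{0,1\}.$$

This happens infinitely often, so $v_k\to0$, proving (b).

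For (a), note that changing finitely many terms of $\omega$ multiplies the energy and the measure by the same constant, and so does not change the operator. We may therefore assume that all $\omega_k$ lie in $\{0,1\}$, and that $\omega$ is either constant or takes both values infinitely often.

Then $K_{k+1}$ is obtained by attaching to one end of $K_k$ a square made of four weighted copies of $K_k$, followed by one more copy of $K_k$. So $K_\omega$ is a chain of pieces with two boundary points each. For $\lambda>0$, each piece has a matrix $a'\Pi+b'\Pi^\perp$ with $a'b'=\lambda$, by (3.10) and (5.4).

Let $Y$ be the set of boundary points of all the $K_k$. For $y\in Y$, the function $m_y$ is the sum of the loads presented by the two sides of $y$, where an empty side contributes zero. As in the proof of Theorem 3.2, the load of an infinite side is the limit of the loads of its finite truncations. Apply (5.2) along such a truncation. All the factors are less than 1, and the factor for a copy of $K_k$ is $z(\gamma^k\lambda)^2$, which tends to zero. So every infinite side presents the load $\sqrt\lambda$.

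In particular, $m_{q_0}$ or $m_{q_1}$ equals $\sqrt\lambda$ when $\omega$ is constant, and both equal $2\sqrt\lambda$ otherwise. By (3.8), the absolutely continuous spectrum is $[0,\infty)$.

Every $y\in Y$ has at least one infinite side. The load of the other side is zero or the reciprocal of a Stieltjes transform as in (3.8), so it has nonnegative imaginary part in the upper half-plane. Hence

$$|m_y(\lambda)|\ge\operatorname{Im}\sqrt\lambda\qquad\text{for }\operatorname{Im}\lambda>0.$$

The Stieltjes transform of $\rho_y$ is therefore locally bounded up to the open negative axis, so $\rho_y$ is absolutely continuous on $(0,\infty)$. It has no atom at 0, because $m_y(\lambda)\ge\sqrt\lambda$ for $\lambda>0$. Thus $H_\omega$ is purely absolutely continuous on the smallest reducing subspace $\mathcal L$ containing all $\varphi_y$ with $y\in Y$.

Finally, let $H_Y$ be the Laplacian with Dirichlet conditions on $Y$. It has pure point spectrum, because $Y$ cuts $K_\omega$ into compact pieces. If $u\in\mathcal L^\perp$, then $(H_\omega+1)^{-1}u$ takes the value $\langle u,\varphi_y\rangle=0$ at every $y\in Y$, so it equals $(H_Y+1)^{-1}u$. Thus $\mathcal L^\perp$ reduces both operators, and they agree there. So $H_\omega$ has pure point spectrum on $\mathcal L^\perp$. Q.E.D.
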